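\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsbsy}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{{\mathcal I}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\be}{\infty}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\bl}{$\blacksquare$}
\newcommand{\Pf}[1]{\medskip{\bf Proof#1. }}
\newtheorem{thm}{\hspace{\parindent}Theorem}[section]

\begin{document}

\title[Weak type estimates beyond the Lipschitz class]{Weak type estimates for functions of perturbed operators beyond the Lipschitz class}
\author{Claude}
\date{Autonomous unpublished manuscript}

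\maketitle

\footnotesize

\noindent
{\bf Abstract.}

Let $\Phi$ be a bounded Borel function on $\R^2$ such that $(x-y)\Phi(x,y)$ is a sum of $r$ products $a(x)b(y)$. We prove that
$\|\iint\Phi\,dE_1T\,dE_2\|_{\bS_{1,\be}}\le2\sqrt r\,\|\Phi\|_\be\|T\|_{\bS_1}$
for arbitrary spectral measures $E_1$ and $E_2$. No regularity is assumed, and for every $r$ the constant is optimal up to the factor $4/\pi$. We deduce a two-weight form of the theorems of Nazarov--Peller and Caspers--Potapov--Sukochev--Zanin: the necessary condition $|f(x)-f(y)|\le u(x)v(y)|x-y|$ already implies that
$\|f(A)-f(B)\|_{\bS_{1,\be}}\le2\sqrt2\,\|u(A)(A-B)v(B)\|_{\bS_1}$.
In the rank one case we obtain two-sided estimates of singular values for each individual kernel and each individual function. In particular, for continuous $f$, the operator $f(A)-f(B)$ is in $\bS_{1,\be}$ for all bounded self-adjoint $A$ and $B$ with $\rank(A-B)=1$ if and only if, on each compact interval, $f$ can be approximated uniformly by rational functions of degree $n$ with error $O(1/n)$.

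\medskip

\noindent
{\bf R\'esum\'e.}

{\bf Estimations de type faible pour les fonctions d'op\'erateurs perturb\'es au-del\`a de la classe de Lipschitz.}
Tout noyau born\'e $\Phi$ tel que $(x-y)\Phi(x,y)$ soit de rang $r$ est un multiplicateur de Schur de $\bS_1$ dans $\bS_{1,\be}$, de norme au plus $2\sqrt r\,\|\Phi\|_\be$. Il en r\'esulte une in\'egalit\'e \`a deux poids pour $f(A)-f(B)$. Nous caract\'erisons aussi les fonctions continues $f$ telles que $f(A)-f(B)\in\bS_{1,\be}$ pour tous les op\'erateurs autoadjoints born\'es dont la diff\'erence est de rang un.

\normalsize

\medskip

\begin{center}
{\bf\large Version fran\c caise abr\'eg\'ee}
\end{center}

\medskip

D'apr\`es \cite{NP} et \cite{CPSZ}, une fonction lipschitzienne transforme les perturbations de classe $\bS_1$ en perturbations de classe $\bS_{1,\be}$. Deux propri\'et\'es de la diff\'erence divis\'ee suffisent \`a expliquer ce fait: elle est born\'ee, et son produit par $x-y$ est de rang fini. En effet, si $(x-y)\Phi(x,y)=\sum_{k=1}^ra_k(x)b_k(y)$, alors
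$$
\Big\|\iint\Phi(x,y)\,dE_1(x)T\,dE_2(y)\Big\|_{\bS_{1,\be}}\le2\sqrt r\,\|\Phi\|_\be\|T\|_{\bS_1}.
$$
Les fonctions $a_k$ et $b_k$ \'etant seulement bor\'eliennes, on peut introduire des poids arbitraires. On peut aussi remplacer $x-y$ par un noyau quelconque de rang deux, mais pas de rang trois.

Pour $T$ de rang un, nous encadrons les nombres singuliers \`a l'aide des mineurs de $\Phi$. Enfin, pour les op\'erateurs born\'es, la conclusion du th\'eor\`eme de Nazarov et Peller \'equivaut \`a l'approximation rationnelle uniforme de $f$ \`a la vitesse $O(1/n)$ sur tout intervalle compact.

\begin{center}
------------------------------
\end{center}

\section{\bf Introduction}

\medskip

This note concerns the role of the Lipschitz condition in weak type estimates for $f(A)-f(B)$, where $A$ and $B$ are self-adjoint. Lipschitz functions satisfy the Birman--Solomyak inequality
\begin{equation}
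\label{HS}
\|f(A)-f(B)\|_{\bS_2}\le\|f\|_{\rm Lip}\|A-B\|_{\bS_2}
\end{equation}
(see \cite{BS}), but its trace class analog is false \cite{F}. Nazarov and Peller \cite{NP} found a substitute. For $f$ Lipschitz and $T$ of rank one, they proved that
\begin{equation}
\label{NP}
\Big\|\iint\frac{f(x)-f(y)}{x-y}\,dE_1(x)T\,dE_2(y)\Big\|_{\bS_{1,\be}}\le\const\|f\|_{\rm Lip}\|T\|_{\bS_1}.
\end{equation}
Consequently, $f(A)-f(B)\in\bS_{1,\be}$ whenever $\rank(A-B)=1$.

Potapov and Sukochev \cite{PS} obtained the Lipschitz estimate in $\bS_p$, $1<p<\be$. Caspers, Potapov, Sukochev, and Zanin \cite{CPSZ} then proved (\ref{NP}) for all $T\in\bS_1$; see \cite{CSZ} for commuting tuples. Recently Tian \cite{T} established the weak type estimate for the H\"ormander--Mikhlin kernels of \cite{CGPT}, which are differentiable off the diagonal. He also obtained the bound $6\sqrt L\,\|\Phi\|_\be$ for matrices $\Phi$ that have rank at most $L$ across every cut of a binary tree. These are the closest earlier results that we know.

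We show that only two properties of the divided difference are needed: it is bounded, and its product with $x-y$ has finite rank. Kernels with the second property are called integrable kernels \cite{IIKS}, or kernels of finite displacement rank \cite{KS}. They need not satisfy either hypothesis of \cite{T}: they can be discontinuous in both variables, and already for $1/(x-y)$ every square submatrix is invertible. The spectra are not assumed to be separated, as they are in the singular value estimates of \cite{BT}.

The larger class contains all bounded weighted divided differences, which gives a necessary and sufficient condition for the two-weight inequality. It is also stable under Schur complements and matrix inversion. This allows us to replace the rank one estimate of \cite{NP} by upper and lower bounds for each individual kernel. Finally, by a separate argument, we find the exact class of continuous functions for which the conclusion $f(A)-f(B)\in\bS_{1,\be}$ of \cite{NP} holds for bounded operators.

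Let us fix the notation. Hilbert spaces are separable, singular values are numbered from zero, and
$$
\|T\|_{\bS_{1,\be}}\df\sup_{j\ge0}(1+j)s_j(T),\qquad\|T\|_{\bS_\omega}\df\sum_{j\ge0}\frac{s_j(T)}{1+j}.
$$
Given spectral measures $E_1$, $E_2$ and a bounded measurable function $\Phi$, we put $\|\Phi\|_\be\df\sup|\Phi|$ and
$$
\I_\Phi T\df\iint\Phi(x,y)\,dE_1(x)T\,dE_2(y),\quad T\in\bS_2.
$$
Recall from \cite{BS} that $\Phi\mapsto\I_\Phi$ is the functional calculus of a spectral measure on the Hilbert space $\bS_2$. Thus it is multiplicative, $\|\I_\Phi T\|_{\bS_2}\le\|\Phi\|_\be\|T\|_{\bS_2}$, and bounded almost everywhere convergence of kernels implies convergence of $\I_\Phi T$ in $\bS_2$. The kernel $a(x)b(y)$ sends $T$ to $(\int a\,dE_1)T(\int b\,dE_2)$. Since each $s_j$ is continuous on $\bS_2$, upper bounds in $\bS_{1,\be}$ are preserved under limits in $\bS_2$.

A kernel has {\it rank at most} $r$ if it equals $\sum_{k=1}^ra_k(x)b_k(y)$ with measurable, possibly unbounded, complex functions $a_k$ and $b_k$. For $r\ge1$, we denote by $\D_r$ the set of bounded Borel functions $\Phi$ on $\R^2$ such that $(x-y)\Phi(x,y)$ has rank at most $r$. The values $\Phi(x,x)$ are not otherwise restricted. A kernel given on a product of two Borel subsets of $\R$ is extended by zero. On a product of finite sets, with the coordinate spectral measures, $\I_\Phi$ is entrywise multiplication by the matrix $\Phi$.

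\medskip

\section{\bf Main results}

\medskip

\begin{thm}
\label{main}
Let $\Phi\in\D_r$. For arbitrary Borel spectral measures $E_1$, $E_2$ on $\R$ and every $T\in\bS_1$,
\begin{equation}
\label{weak}
\|\I_\Phi T\|_{\bS_{1,\be}}\le2\sqrt r\,\|\Phi\|_\be\|T\|_{\bS_1}.
\end{equation}
For no $r$ can $2\sqrt r$ be replaced by a number less than $\frac\pi2\sqrt r$, even if $\rank T=1$.
\end{thm}

Divided differences of Lipschitz functions belong to $\D_2$, so this contains (\ref{NP}) for all $T\in\bS_1$, with constant $2\sqrt2$. Real interpolation between (\ref{weak}) and the $\bS_2$ estimate gives the next theorem for $p<2$. The rest of it follows by duality, because $\overline\Phi\in\D_r$.

\begin{thm}
\label{Sp}
Let $\Phi\in\D_r$ and $1<p<\be$. Then $\I_\Phi$ extends from the finite rank operators to $\bS_p$ and to $\bS_\omega$, and
$$
\|\I_\Phi T\|_{\bS_p}\le c_p\,r^{|1/p-1/2|}\|\Phi\|_\be\|T\|_{\bS_p},\qquad
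\|\I_\Phi T\|\le\const\sqrt r\,\|\Phi\|_\be\|T\|_{\bS_\omega}.
$$
\end{thm}

For functions of operators we obtain a two-weight inequality.

\begin{thm}
\label{weights}
Let $f:\Delta\to\C$ and $u,v:\Delta\to(0,\be)$ be Borel functions on a Borel set $\Delta\subset\R$ such that
\begin{equation}
\label{uv}
|f(x)-f(y)|\le u(x)v(y)|x-y|,\quad x,\,y\in\Delta.
\end{equation}
Let $A$ and $B$ be self-adjoint operators with bounded difference whose spectral measures are concentrated on $\Delta$. Then
$$
\|f(A)-f(B)\|_{\bS_{1,\be}}\le2\sqrt2\,\|u(A)(A-B)v(B)\|_{\bS_1}.
$$
\end{thm}

If unbounded operators occur, both sides are understood through their sesquilinear forms on the cores specified in the proof. Operators on a one-dimensional space show that (\ref{uv}) is necessary, up to a constant factor. For a nonconstant continuous $f$ one can always take
$$
u=v=w^{1/2},\qquad w(x)\df\sup_{y\ne x}\frac{|f(x)-f(y)|}{|x-y|},\qquad\Delta=\{w<\be\}.
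$$
Thus the Lipschitz constant in \cite{NP} and \cite{CPSZ} can be replaced by the pointwise Lipschitz constant, which may be unbounded.

The kernel $x-y$ has rank two. The next theorem shows that two is exactly the largest rank for which every denominator is admissible.

\begin{thm}
\label{quot}
Let $E_1$ and $E_2$ be spectral measures on arbitrary measurable spaces. Let $P$ and $Q$ be kernels of rank at most $r$ and at most $2$, respectively. Put $\Phi=P/Q$ where $Q\ne0$ and $\Phi=0$ elsewhere. If $\Phi$ is bounded, then
$$
\|\I_\Phi T\|_{\bS_{1,\be}}\le2\sqrt{2r}\,\|\Phi\|_\be\|T\|_{\bS_1}.
$$
For $Q$ of rank at most $3$ this fails with every constant, even if $P=1$ and $\rank T=1$.
\end{thm}

We now return to the rank one setting of \cite{NP}. Let $\sigma_n(\Phi)$ be the supremum of $s_n(\I_\Phi T)$ over all Borel spectral measures on $\R$ and all rank one operators $T$ of norm one. Put $V_0=1$ and
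$$
V_n\df\sup_{x_i,y_j\in\R}\big|\det\{\Phi(x_i,y_j)\}_{1\le i,j\le n}\big|,\qquad d_n(\Phi)\df\frac{V_{n+1}}{V_n},
$$
with $d_n(\Phi)=0$ if $V_n=0$. Note that $d_0(\Phi)=\|\Phi\|_\be$.

\begin{thm}
\label{det}
If $\Phi\in\D_r$, then for all $n\ge0$,
$$
\sigma_{2n}(\Phi)\le\frac{2\sqrt r\,d_n(\Phi)}{n+1}\qquad\mbox{and}\qquad
\sigma_n(\Phi)\ge\frac{d_{2n}(\Phi)}{8\sqrt r\,(n+1)}.
$$
\end{thm}

For the differences $f(A)-f(B)$ the corresponding quantity is the error of rational approximation. Given a real continuous function $f$ on a compact interval $J$, let $\rho_n(f,J)$ be its distance in $C(J)$ from the real rational functions of degree at most $n$ without poles on $J$.

\begin{thm}
\label{rat}
For every real $f\in C(J)$ and $n\ge0$,
$$
2\rho_{2n}(f,J)\le\sup s_n\big(f(A)-f(B)\big)\le2\rho_n(f,J),
$$
where the supremum is over self-adjoint $A$ and $B$ with spectra in $J$ and $\rank(A-B)=1$.
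\end{thm}

The upper bound is elementary, and estimates of this kind are used in numerical analysis \cite{BCKS}. Necessary conditions in terms of Besov classes are obtained in \cite{AP} by means of Hankel operators. The lower bound above involves the uniform norm, and so it leads to a criterion.

\begin{thm}
\label{iff}
Let $f$ be a real continuous function on $\R$ and let $\gamma>0$. The following are equivalent:

{\em(i)} $s_n(f(A)-f(B))=O(n^{-\gamma})$ for each pair of bounded self-adjoint operators with $\rank(A-B)=1$;

{\em(ii)} $\rho_n(f,J)=O(n^{-\gamma})$ for each compact interval $J$.
\end{thm}

The constant in (i) may depend on the pair. For $\gamma=1$, condition (i) says that $f(A)-f(B)\in\bS_{1,\be}$. For complex $f$, the theorem applies to the real and imaginary parts.

Two questions remain open here. We have not found the exact constant in (\ref{weak}), and we do not have an analog of Theorem \ref{iff} for unbounded operators.

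Theorems \ref{main} and \ref{quot} reduce to the following fact. It is an operator analog of the obstacle problem decomposition by which Ouyang, Spector, and Stockdale \cite{OSS} estimate the Riesz transforms. For $\psi=\e+i(x-y)$ it plays the role of the rising sun lemma. The splitting into a finite rank part and a Hilbert--Schmidt part goes back to \cite{NP}, and the map $\Theta$ in the proof is singular value thresholding \cite{CCS}.

\begin{thm}
\label{dec}
Let $\psi$ be a bounded measurable kernel with $\inf\re\psi>0$. Suppose that $\I_\psi$ is bounded on $\bS_1$ and that $\I_{\exp(-t\psi)}$ is a contraction on $\bS_1$ for every $t>0$.

{\em(i)} For $T\in\bS_1$ and $\lambda>0$, there are operators $G$ and $Z$ such that
$$
T=G+\I_\psi Z,\qquad\rank Z\le\lambda^{-1}\|T\|_{\bS_1},\qquad\|G\|^2_{\bS_2}\le\lambda\|T\|_{\bS_1}.
$$

{\em(ii)} If $\psi\Phi=\sum_{k=1}^ra_k(x)b_k(y)$ with bounded $a_k$ and $b_k$, then {\em(\ref{weak})} holds.
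\end{thm}

\Pf{} Choose $\tau>0$ so small that $\|1-\tau\psi\|_\be<1$. For $Y\in\bS_2$ with Schmidt expansion $Y=\sum s_j(\cdot,e_j)h_j$, put
$$
\Theta(Y)\df\sum(s_j-\tau\lambda)_+(\cdot,e_j)h_j.
$$
This operator has finite rank. Applying (\ref{HS}) to the odd function $s\mapsto(|s|-\tau\lambda)_+\operatorname{sign}s$ and to operators of the form $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, we see that $\Theta$ does not increase distances in $\bS_2$. Hence
$$
Z\mapsto\Theta\big(\tau T+\I_{1-\tau\psi}Z\big)
$$
is a strict contraction of $\bS_2$. Let $Z$ be its fixed point. Then $Z$ has finite rank, and so $G\df T-\I_\psi Z\in\bS_1$.

The fixed point equation reads $Z=\Theta(Z+\tau G)$. If $\sum s_j(\cdot,e_j)h_j$ is the Schmidt expansion of $Z+\tau G$, it follows that
$$
Z=\sum(s_j-\tau\lambda)_+(\cdot,e_j)h_j,\qquad G=\sum\min\{s_j/\tau,\lambda\}(\cdot,e_j)h_j.
$$
Therefore $\|G\|\le\lambda$ and $\lambda\rank Z\le\|G\|_{\bS_1}$. To obtain (i), it remains to prove that $\|G\|_{\bS_1}\le\|T\|_{\bS_1}$.

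The partial isometry $W=\sum(\cdot,e_j)h_j$ satisfies both $\tr W^*Z=\|Z\|_{\bS_1}$ and $\tr W^*G=\|G\|_{\bS_1}$. By the hypothesis,
$$
\re\tr\big(W^*\exp(-t\I_\psi)Z\big)\le\|Z\|_{\bS_1},\quad t\ge0,
$$
with equality at $t=0$. Differentiating at $t=0$, we get $\re\tr(W^*\I_\psi Z)\ge0$. Thus
$$
\|G\|_{\bS_1}=\re\tr W^*T-\re\tr(W^*\I_\psi Z)\le\|T\|_{\bS_1}.
$$

To prove (ii), we may assume that $\|\Phi\|_\be=\|T\|_{\bS_1}=1$. We have
$$
\I_\Phi T=\I_\Phi G+\sum_{k=1}^r\Big(\int a_k\,dE_1\Big)Z\Big(\int b_k\,dE_2\Big).
$$
The last sum has rank at most $r/\lambda$, while $\|\I_\Phi G\|_{\bS_2}^2\le\lambda$. So, for $s>0$, the number of singular values of $\I_\Phi T$ that are at least $s$ does not exceed $r/\lambda+\lambda/s^2$. For $\lambda=s\sqrt r$ this equals $2\sqrt r/s$. \bl

\Pf{ of Theorem \ref{main}} Write $(x-y)\Phi(x,y)=a(x)b(y)$, where $a(x)$ is a row and $b(y)$ is a column of length $r$. Let $t_1,t_2,\dots$ be the points at which $E_1$ or $E_2$ has an atom. Let $\Delta_m$ consist of the points $t_j$, $j\le m$, and of all non-atoms $x$ such that
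$$
|x|,\ |a(x)|,\ |b(x)|\le m\qquad\mbox{and}\qquad|x-t_j|\ge\delta_m,\quad j\le m.
$$
If the numbers $\delta_m>0$ are small enough, then $E_i(\Delta_m)\to I$ strongly, and so $E_1(\Delta_m)TE_2(\Delta_m)\to T$ in $\bS_1$. We may therefore restrict both variables to a bounded set on which $a$ and $b$ are bounded and in which the atoms are finitely many isolated points.

For $\e>0$, the kernel $\psi=\e+i(x-y)$ then satisfies the hypotheses of Theorem \ref{dec}, since $e^{-t\psi}=e^{-t\e}e^{-itx}e^{ity}$.

At an atom $t$ we have $a(t)b(t)=0$. The map $(a,b)\mapsto ab$ is a nonconstant polynomial on $\C^{2r}$, and hence it is open. So we can choose $a_\e(t)$ and $b_\e(t)$ that tend to $a(t)$ and $b(t)$ as $\e\to0$ and satisfy $a_\e(t)b_\e(t)=-i\e\Phi(t,t)$. Off the atoms we put $a_\e=a$ and $b_\e=b$. By Theorem \ref{dec}, inequality (\ref{weak}) holds for
$$
\Phi_\e(x,y)\df\frac{a_\e(x)b_\e(y)}{x-y-i\e}.
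$$

On the set where $x$ or $y$ is an atom, $\Phi_\e\to\Phi$ uniformly, because the atoms are isolated and $\Phi_\e(t,t)=\Phi(t,t)$. Elsewhere, $\Phi_\e=\Phi\cdot(x-y)/(x-y-i\e)$. Hence $\limsup\|\Phi_\e\|_\be\le\|\Phi\|_\be$, and $\Phi_\e\to\Phi$ except possibly at the points $(x,x)$ with $x$ a non-atom. These points form a null set for the spectral measure on $\bS_2$. Indeed, its scalar measure at a rank one operator is a product of scalar measures of $E_1$ and $E_2$, and Fubini's theorem applies. Letting $\e\to0$, we obtain (\ref{weak}).

We turn to the lower bound. The matrix $\{\pi^{-1}(j-k+\frac12)^{-1}\}_{j,k\in\mathbb Z}$ is unitary, since its symbol is $ie^{-i\theta/2}$, $0<\theta<2\pi$. Its section $C_m$ with $1\le j,k\le m$ is thus a contraction with $\|C_m\|^2_{\bS_2}=m-o(m)$. Consequently, $m-o(m)$ of its singular values are $1-o(1)$. Let $U=\{e^{2\pi ist/r}\}_{1\le s,t\le r}$. For small $\eta>0$, define a kernel of class $\D_r$ by
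$$
\Phi(x,y)=\frac{U_{st}}{2(x-y)},\qquad x=j+\tfrac12+s\eta,\quad y=k+t\eta.
$$
As $\eta\to0$, we have $\|\Phi\|_\be\to1$, and the matrix $\Phi$ tends to $\frac\pi2C_m\otimes U$. Since $r^{-1/2}U$ is unitary, the limit has $\bS_{1,\be}$ quasinorm $(\frac\pi2\sqrt r-o(1))rm$. It remains to take for $T$ the matrix of ones, which has rank one and trace norm $rm$. \bl

\Pf{ of Theorem \ref{weights}} Define $\Phi$ on $\Delta\times\Delta$ by
$$
\Phi(x,y)=\frac{f(x)-f(y)}{u(x)(x-y)v(y)},\quad x\ne y,\qquad\Phi(x,x)=0.
$$
Then $\Phi\in\D_2$ and $\|\Phi\|_\be\le1$. Let $\Delta_m$ be the subset of $\Delta$ on which $|x|$, $u^{\pm1}$, and $v^{\pm1}$ are at most $m$. The forms mentioned after the theorem are taken on the unions of the ranges of $E_B(\Delta_m)$ and of $E_A(\Delta_m)$. Suppose that $T=u(A)(A-B)v(B)\in\bS_1$.

Put $X=E_A(\Delta_m)E_B(\Delta_m)$. Then $AX-XB=E_A(\Delta_m)(A-B)E_B(\Delta_m)\in\bS_1$. The Birman--Solomyak formula for quasicommutators \cite[\S8]{BS} says that if $X$ is bounded, $AX-XB\in\bS_2$, and $g$ is Lipschitz, then
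$$
g(A)X-Xg(B)=\iint_{x\ne y}\frac{g(x)-g(y)}{x-y}\,dE_A(x)(AX-XB)\,dE_B(y).
$$
By (\ref{uv}), we can take for $g$ a Lipschitz extension of $f|\Delta_m$. With $E_1=E_A$ and $E_2=E_B$, this gives
$$
E_A(\Delta_m)\big(f(A)-f(B)\big)E_B(\Delta_m)=E_A(\Delta_m)(\I_\Phi T)E_B(\Delta_m)
$$
for all $m$. Thus $f(A)-f(B)=\I_\Phi T$, and Theorem \ref{main} applies. \bl

\Pf{ of Theorem \ref{quot}} Write $Q=g_1(x)h_1(y)+g_2(x)h_2(y)$. We discard the points $x$ with $g_1=g_2=0$ and the points $y$ with $h_1=h_2=0$, since $\Phi$ vanishes there. Replacing $g_2$ by $g_2+cg_1$ and $h_1$ by $h_1-ch_2$ does not change $Q$. The zero sets of $g_2+cg_1$ are disjoint for different $c$, and so are those of $h_1-ch_2$. Hence for a suitable $c$ both are null sets.

After dividing $P$ and $Q$ by $g_2(x)h_1(y)$, we may therefore assume that $Q=z(x)-w(y)$ with complex functions $z$ and $w$. By truncation, as above, we may also assume that $z$, $w$, and the factors of $P$ are bounded.

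The kernel $\psi=\e+|Q|^2$ satisfies the hypotheses of Theorem \ref{dec}. Indeed, it is a finite sum of products of bounded functions of $x$ and of $y$, and $e^{-t|Q|^2}$ is the average of $e^{i\re(\zeta z(x))}e^{-i\re(\zeta w(y))}$ with respect to a Gaussian probability measure in $\zeta\in\C$. Since $P\overline Q$ has rank at most $2r$, the required inequality holds for $\Phi_\e=P\overline Q/\psi$. Finally, $|\Phi_\e|\le|\Phi|$ and $\Phi_\e\to\Phi$ everywhere.

For the negative statement we use the standard grid of lines and points with many incidences. Let $x=(p,q)$ and $y=(s,t)$ run over the integer points with $1\le p,s\le m$, $1\le q\le m^2$, and $1\le t\le2m^2$. The kernel
$$
Q=1+K(ps+q-t),\quad K\ge2,
$$
has rank at most $3$, and $|Q|\ge1$. As $K\to\be$, the matrix $1/Q$ tends to the incidence matrix $M$ of the lines $t=ps+q$ and the points $(s,t)$.

Each line contains $m$ points, each point lies on at most $m$ lines, and two lines share at most one point. So every row of $MM^*$ consists of the diagonal entry $m$, at most $m^2$ ones, and zeros. Hence the $m^3$ eigenvalues of $MM^*$ have mean $m$ and mean square at most $2m^2$. By the Paley--Zygmund inequality, at least $m^3/8$ of them are at least $m/2$. The matrix $T$ of ones has trace norm $\sqrt2\,m^3$, and so
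$\|\I_MT\|_{\bS_{1,\be}}\ge\frac1{16}\sqrt m\,\|T\|_{\bS_1}$. \bl

\Pf{ of Theorem \ref{det}} We combine Theorem \ref{main} with the maximal volume principle \cite{GT} and the invariance of displacement rank \cite{KS}.

Write $(x-y)\Phi(x,y)=a(x)b(y)$ as before, and let $M=\{\Phi(x_i,y_j)\}$ be an invertible $m\times m$ matrix. Put $X=\diag(x_i)$ and $Y=\diag(y_j)$. Let $\mathbf a$ be the matrix with rows $a(x_i)$, and let $\mathbf b$ be the matrix with columns $b(y_j)$. Then $XM-MY=\mathbf{ab}$, whence
\begin{equation}
\label{inv}
M^{-1}X-YM^{-1}=M^{-1}\mathbf{ab}M^{-1}.
\end{equation}
The row $g(x)=\{\Phi(x,y_j)\}$ and the column $h(y)=\{\Phi(x_i,y)\}$ satisfy
$$
xg(x)=g(x)Y+a(x)\mathbf b,\qquad yh(y)=Xh(y)-\mathbf ab(y).
$$
Together with (\ref{inv}), this shows that the Schur complement $\Psi(x,y)=\Phi(x,y)-g(x)M^{-1}h(y)$ satisfies
$$
(x-y)\Psi(x,y)=\big(a(x)-g(x)M^{-1}\mathbf a\big)\big(b(y)-\mathbf bM^{-1}h(y)\big).
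$$
Thus $\Psi\in\D_r$. Moreover, $\Psi(x,y)\det M$ is a minor of $\Phi$ of order $m+1$, so $\|\Psi\|_\be\le V_{m+1}/|\det M|$.

If $\rank T=1$, then $\rank(\I_\Phi T-\I_\Psi T)\le m$. For $m=n$ and $\|T\|=1$, Theorem \ref{main} gives
$$
s_{2n}(\I_\Phi T)\le s_n(\I_\Psi T)\le\frac{2\sqrt r\,V_{n+1}}{(n+1)|\det M|}.
$$
Letting $|\det M|\to V_n$, we get the first inequality. (For $m=0$ we take $\Psi=\Phi$. If $V_n=0$, we use the largest $m<n$ with $V_m>0$, for which $\Psi=0$.)

For the second inequality, we may assume that $V_{2n+1}>0$ and take $m=2n+1$. The $x_i$ are distinct, and so are the $y_j$. By (\ref{inv}), the matrix $M^{-1}$, regarded as a kernel on $\{y_j\}\times\{x_i\}$, belongs to $\D_r$. By Cramer's rule its entries are bounded by $V_{2n}/|\det M|$. Apply Theorem \ref{main} to this kernel and to the matrix of ones, whose trace norm is $m$:
$$
\frac1{s_n(M)}=s_n(M^{-1})\le\frac{2\sqrt r\,m\,V_{2n}}{(n+1)|\det M|}.
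$$
Since $\sigma_n(\Phi)\ge s_n(M)/m$ and $m\le2(n+1)$, it remains to let $|\det M|\to V_{2n+1}$. \bl

\medskip

For the last two theorems we recall the standard model of a rank one perturbation. For a compactly supported finite positive measure $\nu$, let $B_\nu$ be multiplication by $x$ on $L^2(\nu)$, and put
$$
A_\nu=B_\nu+(\cdot,\mathbf1)\mathbf1,\qquad F_\nu(z)=1+\int\frac{d\nu(x)}{x-z}.
$$
The functions $F_\nu$ with finitely supported $\nu$ are precisely the products
\begin{equation}
\label{F}
F(z)=\prod_{j=1}^m\frac{z-\alpha_j}{z-\beta_j},\qquad\beta_1<\alpha_1<\dots<\beta_m<\alpha_m.
\end{equation}
The eigenvalues of $B_\nu$ are the $\beta_j$. Those of $A_\nu$ are the $\alpha_i$, with eigenvectors $(\alpha_i-x)^{-1}$ of squared norm $F'(\alpha_i)$. In the two orthonormal eigenbases, $f(A_\nu)-f(B_\nu)$ has the matrix
\begin{equation}
\label{L}
L(F)=\Big\{\big|\Res_{\alpha_i}(1/F)\big|^{1/2}\,\frac{f(\alpha_i)-f(\beta_j)}{\alpha_i-\beta_j}\,\big|\Res_{\beta_j}F\big|^{1/2}\Big\}.
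\end{equation}
The same formula, with zeros and poles interchanged, defines $L(1/F)$, which is the transpose of $L(F)$.

\Pf{ of Theorem \ref{rat}} Let $R$ be a real rational function of degree $m$ without poles on $J$. Let $A_1,B_1,A_2,B_2$ be self-adjoint operators with spectra in $J$ such that $A_1-B_1\ge0$, $A_2-B_2\le0$, and both differences have rank at most one. Put $K_i=R(A_i)-R(B_i)$. We claim that
\begin{equation}
\label{inertia}
\rank K_i\le m,\qquad\mbox{and}\quad K_1\oplus K_2\ \mbox{has at most $m$ negative eigenvalues.}
\end{equation}

Both properties are preserved under norm limits. Perturbing the denominator, we may thus assume that $R(x)=c+\sum_{k=1}^mc_k(z_k-x)^{-1}$ with distinct $z_k\notin J$. By the resolvent identity, each pole contributes to $K_i$ an operator of rank at most one. A pair of conjugate poles contributes to each $K_i$ an operator $S+S^*$ with $\rank S\le1$, and this has at most one negative eigenvalue. For a real pole $z$, the function $(z-x)^{-1}$ is operator monotone on $J$. So its contributions to $K_1$ and $K_2$ have opposite signs, and together they have at most one negative eigenvalue. The number of negative eigenvalues is subadditive, which proves (\ref{inertia}).

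The rank bound gives $s_n(f(A)-f(B))\le2\|f-R\|_{C(J)}$ whenever $\deg R\le n$. This is the upper estimate.

For the lower estimate, assume that $\rho=\rho_{2n}(f,J)>0$. Let $R$ be the best approximant of degree at most $2n$, and let $m$ be its exact degree ($m=0$ for constants). By the alternation theorem for rational approximation \cite[Ch.~5]{Ch}, there are points
$$
x_0<x_1<\dots<x_{2n+m+1}
$$
in $J$ at which $f-R$ takes the values $\rho$ and $-\rho$ alternately. Divide the $2n+m+1$ pairs $\{x_k,x_{k+1}\}$ into two families according to the parity of $k$. Within each family, the points where $f-R=\rho$ interlace with those where $f-R=-\rho$, and the order is opposite in the two families.

By the model (\ref{F}), the two families yield Hermitian matrices $A_1,B_1$ and $A_2,B_2$ as in (\ref{inertia}), with $(f-R)(A_i)=\rho I$ and $(f-R)(B_i)=-\rho I$. (An empty family gives the zero space.) Therefore
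$$
\big(f(A_1)-f(B_1)\big)\oplus\big(f(A_2)-f(B_2)\big)=(K_1\oplus K_2)+2\rho I
$$
on a space of dimension $2n+m+1$. By (\ref{inertia}), at least $2n+1$ eigenvalues of this matrix are at least $2\rho$. One of the two summands has at least $n+1$ of them, and for that summand $s_n\ge2\rho$. \bl

\Pf{ of Theorem \ref{iff}} The implication (ii)$\Rightarrow$(i) follows from Theorem \ref{rat}. Assume (i). We first show that every $x_0\in\R$ is the center of an interval $J$ with $\rho_n(f,J)=O(n^{-\gamma})$.

Fix $l>|x_0|$. The set $\mathcal M$ of positive measures on $[-l,l]$ of mass at most one is compact and metrizable in the weak-star topology. Put $D_\nu=f(A_\nu)-f(B_\nu)$. For polynomials $g$ and $h$, the inner products $(g,h)$ and $(D_\nu g,D_\nu h)$ in $L^2(\nu)$ depend continuously on $\nu$. Indeed, for polynomial $f$ they are polynomials in the moments of $\nu$, and the general case follows by uniform approximation on $[-l,l+1]$. For $c\ge0$, we have $s_n(D_\nu)>c$ if and only if the matrix $\{(D_\nu g_i,D_\nu g_j)-c^2(g_i,g_j)\}$ is positive definite for some polynomials $g_0,\dots,g_n$. Hence $\nu\mapsto s_n(D_\nu)$ is lower semicontinuous. By (i) and Baire's theorem, there are a nonempty open set $\mathcal U\subset\mathcal M$ and a number $K$ such that
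\begin{equation}
\label{Baire}
s_n(D_\nu)\le K(n+1)^{-\gamma},\qquad\nu\in\mathcal U,\quad n\ge0.
\end{equation}

Choose a finitely supported $\nu_0\in\mathcal U$ of mass less than one such that $x_0$ is neither a zero nor a pole of $F_0=F_{\nu_0}$. Let $J\subset[-l,l]$ be a closed interval centered at $x_0$ on which $F_0$ has no zeros or poles and $\max_J|F_0|\le4\min_J|F_0|$. Let $H$ be any product of the form (\ref{F}) with zeros and poles in $J$. For one choice of the sign, $F=F_0H^{\pm1}$ is again of the form (\ref{F}), so $F=F_\nu$ for a measure $\nu$ on $[-l,l]$.

The function $\log H(z)$ is the integral of $(x-z)^{-1}$ over a subset of $J$, and so $|\log H(z)|\le|J|/\dist(z,J)$. It follows that, as $|J|\to0$, each moment of $\nu$ tends to that of $\nu_0$, uniformly in $H$. We fix $J$ so small that $\nu\in\mathcal U$ for all $H$.

By (\ref{L}), the submatrix of $L(F)$ corresponding to the zeros and poles in $J$ is
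$$
\diag\big(|F_0(\alpha_i)|^{-1/2}\big)\,L(H^{\pm1})\,\diag\big(|F_0(\beta_j)|^{1/2}\big).
$$
Hence $s_n(L(H))\le2s_n(L(F))\le2K(n+1)^{-\gamma}$ by (\ref{Baire}). The lower estimate in Theorem \ref{rat} was attained on a matrix of the form $L(H)$. Thus $\rho_{2n}(f,J)\le K(n+1)^{-\gamma}$.

Now let $J_0$ be an arbitrary compact interval. By a finite partition of unity, it suffices to approximate $\chi f$ on $J_0$, where $\chi\in C^\be$ is real and supported in one of the intervals $J$ just found. Take $R$ of degree at most $n$ with $|f-R|=O(n^{-\gamma})$ on $J$. The function
$$
\widetilde R=\frac R{1+n^{-2\gamma}R^2}
$$
has degree at most $2n$, is bounded by $n^\gamma$ on $\R$, and satisfies $|f-\widetilde R|=O(n^{-\gamma})$ on $J$. By Jackson's theorem, there is a real polynomial $p$ of degree at most $n$ with $|\chi-p|=O(n^{-2\gamma})$ on $J_0$. Then $p\widetilde R$ has degree at most $3n$, and on $J_0$
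$$
\chi f-p\widetilde R=\chi(f-\widetilde R)+(\chi-p)\widetilde R=O(n^{-\gamma}).\quad\blacksquare
$$

{\bf Remark.} Theorem \ref{quot} applies in particular to $Q=z-w$ on $\C\times\C$, that is, to spectral measures of normal operators. Thus every bounded kernel $a(z)\frac{f(z)-f(w)}{z-w}b(w)$ with Borel $a$, $b$, and $f$, set equal to zero on the diagonal, maps $\bS_1$ into $\bS_{1,\be}$ with norm at most four times its supremum norm.

\end{document}
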